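\documentclass[12pt]{article}
\usepackage{amsmath}
\numberwithin{equation}{section}
\newtheorem{THEOREM}{Theorem}[section]
\newtheorem{LEMMA}{Lemma}[section]
\newtheorem{COROLLARY}{Corollary}[section]
\newcommand{\qed}{\ \rule[-1pt]{4pt}{8pt}\par\vspace{2ex}}
\newenvironment{PROOF}{\par\noindent{\bf Proof}.}{\qed}
\newenvironment{REMARK}{\par\noindent{\bf Remark.}}{\qed}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Mo}{\mathcal{M}_0}
\newcommand{\Me}{\mathcal{M}_\eps}
\newcommand{\R}{\mathbf{R}}

\begin{document}

\begin{center}
{\large\textbf{A SHORT PROOF OF THE CURVATURE FORMULA}} \\[1ex]
{\large\textbf{FOR INTRINSIC LOW-DIMENSIONAL MANIFOLDS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\paragraph{Abstract.}
Kaper and Kaper
[\emph{Physica D} \textbf{165} (2002) 66--93]
proved that the intrinsic low-dimensional manifold (ILDM)
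of a fast-slow system matches the slow manifold to first order
in the ratio $\eps$ of the time scales, and they expressed the
second-order error in terms of curvature.
This article gives a short proof of their theorem in all dimensions.
The ILDM is described by two equations, one of which is a Riccati equation.
Differentiating the other and subtracting gives an exact formula
for the amount by which the ILDM fails to be invariant,
and the theorem is read off from that formula.
No eigenvalue, eigenvector, or matrix factorization is expanded in~$\eps$.

The companion theorem on the iterative method of Fraser and Roussel
is proved as well.
The results are checked on two standard models.
A third example shows that the published criterion for the error
to vanish needs a qualification.

\noindent\textbf{AMS Classification.}
Primary: 34E13, 80A30. Secondary: 34E15, 92C45.
\end{small}

\section{Introduction and Summary of Results}

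When some reactions in a chemical mechanism are much faster than the others,
the concentrations quickly settle near a manifold of low dimension.
Reduction methods try to locate this slow manifold without
integrating the kinetics.
The ILDM method of Maas and Pope~\cite{MP} selects the points
at which the vector field belongs to the slow subspace of its own Jacobian.
The method of Fraser~\cite{F} and Roussel and Fraser~\cite{RF}
solves the invariance equation by functional iteration.

Kaper and Kaper~\cite{KK} determined the accuracy of both methods.
Their main result gives the expansion of the ILDM through order $\eps^2$.
To prove it, they expand a Schur decomposition of the Jacobian and the
solution of a Sylvester equation, five matrix series in all,
and solve for the coefficients in turn.
The curvature term appears after a long cancellation.

Later work explains why such a term should be expected.
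Zagaris, Kaper, and Kaper~\cite{ZKK} trace it to a derivative along
the flow that the ILDM method omits and the computational singular
perturbation (CSP) method keeps; see also Ref.~\cite{GV}.
Gorban and Karlin~\cite{GK} differentiate the ILDM equation in time
to discuss its lack of invariance.
Comparisons with integral manifolds are made in Refs.~\cite{GGM,BGGM}.
Closest to our approach is the functional equation truncation
of Roussel and Tang~\cite{RT,R}, which we know through the account
in Ref.~\cite[Section~3.1.3]{LU}.
They differentiate the invariance equation, discard the second
derivative of the manifold, and find that the resulting pair
of equations describes the ILDM.
In the planar case, their pair is our
Eqs.~(\ref{ric}) and~(\ref{ildm}).
Describing a slow subspace by a Riccati equation is a classical device,
due to Chang~\cite{C} and Kokotovi\'c~\cite{Ko}.

Our contribution is to differentiate along the ILDM itself,
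instead of along the slow manifold, and to subtract the Riccati equation.
Nothing is then discarded or estimated.
The outcome is an exact identity, Eq.~(\ref{exact}),
which we have not seen stated elsewhere.
We obtain the following results, where $\Mo$ is the graph $z=h_0(y)$
on which the fast field $g$ vanishes at $\eps=0$, and $f$ is the slow field.
\begin{description}
\item[ILDM Method.]
(i)~Near $\Mo$, the ILDM is a graph that depends smoothly on $\eps$
down to $\eps=0$. \\[1ex]
(ii)~It differs from the slow manifold by
$-\eps^2 (D_zg)^{-2}(D^2h_0)(f,f)+\Oh(\eps^3)$.
\item[Iterative Method.]
The $\ell$th iterate, started from $\Mo$, reproduces the expansion
of the slow manifold through order $\eps^\ell$.
\end{description}
The proofs use the Implicit Function theorem, the chain rule,
and Taylor's theorem. They use no result from Ref.~\cite{KK}.

Section~\ref{s-general} fixes the setting.
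The ILDM is defined in Section~\ref{s-ILDM} and analyzed
in Section~\ref{s-ILDM-as}.
Sections~\ref{s-FR} and~\ref{s-FR-as} do the same for the iterative method.
Examples follow in Section~\ref{s-ex}, and
Section~\ref{s-disc} compares the proof with other approaches.

\section{Fast-Slow Systems of ODEs \label{s-general}}

The setting is that of Ref.~\cite{KK}. We study the system
\begin{equation}
  \dot y = f(y,z,\eps), \qquad \eps \dot z = g(y,z,\eps),
  \qquad y\in\R^m,\ z\in\R^n ,
  \label{sys}
\end{equation}
where $f$ and $g$ are $C^\infty$ up to and including $\eps=0$.
On $K=[0,Y]^m$ there is a smooth function $h_0$ with
$g(y,h_0(y),0)=0$, whose graph is $\Mo$.
Every eigenvalue of
\[
  C(y) = (D_zg)(y,h_0(y),0), \qquad y\in K,
\]
is assumed to have negative real part.
Differentiation of $g(y,h_0(y),0)=0$ gives
\begin{equation}
  D_yg + C\,Dh_0 = 0 \quad\text{at } (y,h_0(y),0).
  \label{tangent}
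\end{equation}

For a function of $(y,\eps)$, the symbol $D$ is the derivative in $y$.
We write $\Oh(\eps^k)$ for $\eps^k$ times a smooth function
on $K\times[0,\eps_0]$, for some $\eps_0>0$.
Taylor remainders in $\eps$ have this form,
and the form is preserved by $D$.
The Implicit Function theorem is always applied along a compact set,
where its local solutions fit together by uniqueness.

The \emph{defect} of a smooth function $u(y,\eps)$ is
\begin{equation}
  R[u] = g(y,u,\eps) - \eps\,(Du)\,f(y,u,\eps).
  \label{defect}
\end{equation}
The graph of $u$ is locally invariant precisely when $R[u]=0$.
If $u=h_0+\eps u^{(1)}+\eps^2u^{(2)}+\cdots$, Taylor's theorem gives
\begin{equation}
  R[u] = \eps\bigl(Cu^{(1)}-p\bigr)
       + \eps^2\bigl(Cu^{(2)}-q[u^{(1)}]\bigr) + \Oh(\eps^3),
  \label{taylor}
\end{equation}
where
\begin{align}
  p &= (Dh_0)f - g_\eps , \label{p}\\
  q[w] &= (Dw)f + (Dh_0)\bigl((D_zf)w+f_\eps\bigr)
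       - \tfrac12 (D_z^2g)(w,w) - (D_zg_\eps)w - \tfrac12 g_{\eps\eps}.
  \label{q}
\end{align}
In these expressions, and in all formulas for expansion coefficients,
$f$, $g$, and their derivatives are taken at $(y,h_0(y),0)$.

For every $\ell\ge1$, the coefficient of $\eps^\ell$ in $R[u]$ is
$Cu^{(\ell)}$ plus terms that involve only the earlier coefficients of $u$.
Since $C$ is invertible, exactly one sequence
$h^{(0)}=h_0,h^{(1)},h^{(2)},\ldots$ makes them all vanish.
Thus
\begin{equation}
  Ch^{(1)}=p, \qquad Ch^{(2)}=q[h^{(1)}],
  \label{h12}
\end{equation}
and the partial sums $H_\ell=\sum_{i=0}^\ell\eps^ih^{(i)}$ satisfy
\begin{equation}
  R[H_\ell]=\Oh(\eps^{\ell+1}).
  \label{trunc}
\end{equation}

\begin{REMARK}
Fenichel's theorem~\cite{Fe,J} provides, for any finite $r$ and small $\eps$,
a locally invariant \emph{slow manifold} $\Me$.
It is the graph of a function that is $C^r$ in $(y,\eps)$
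and equals $h_0$ at $\eps=0$.
That function has zero defect, so the $h^{(\ell)}$ are its
expansion coefficients.
We need Fenichel's theorem only for this interpretation.
\end{REMARK}

\section{The ILDM Method of Maas and Pope \label{s-ILDM}}

For $\eps>0$, the system~(\ref{sys}) has the vector field and Jacobian
\[
  F=\begin{pmatrix} f\\ \eps^{-1}g\end{pmatrix}, \qquad
  J=\begin{pmatrix} D_yf & D_zf\\
     \eps^{-1}D_yg & \eps^{-1}D_zg\end{pmatrix}.
\]
The \emph{slow subspace} is the invariant subspace of $J$ belonging to
its $m$ eigenvalues of largest real part.
The \emph{ILDM} is the set of points where $F$ lies in this subspace.
In Refs.~\cite{MP,KK} the condition is written $Q_f'F=0$,
with Schur vectors $Q_f$ that span the orthogonal complement
of the slow subspace.
The choice of basis does not affect the set,
and we prefer to represent the subspace as a graph.

\begin{LEMMA} \label{l-graph}
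For $(y,z)$ near $\Mo$ and small $\eps\ge0$, there is a smooth
$n\times m$ matrix $L(y,z,\eps)$ with $L(y,h_0(y),0)=Dh_0(y)$ and
\begin{equation}
  D_yg+(D_zg)L=\eps L\bigl(D_yf+(D_zf)L\bigr).
  \label{ric}
\end{equation}
The matrix $\Gamma=D_zg-\eps L\,D_zf$ is invertible there.
For $\eps>0$, the slow subspace is $\{(v,Lv):v\in\R^m\}$,
so the equation of the ILDM is
\begin{equation}
  g=\eps Lf.
  \label{ildm}
\end{equation}
\end{LEMMA}

\begin{PROOF}
On $\Mo$ at $\eps=0$, Eq.~(\ref{ric}) reads $D_yg+CL=0$.
By Eq.~(\ref{tangent}), its solution is $Dh_0$.
Because $C$ is invertible, the Implicit Function theorem
extends this solution smoothly to a neighborhood.
By Eq.~(\ref{ric}),
\[
  \begin{pmatrix} I&0\\ -L&I\end{pmatrix} J
  \begin{pmatrix} I&0\\ L&I\end{pmatrix}
  =\begin{pmatrix} D_yf+(D_zf)L & D_zf\\ 0&\eps^{-1}\Gamma\end{pmatrix}.
\]
Hence the graph of $L$ is invariant under $J$ and carries the
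eigenvalues of the upper left block, which stay bounded as $\eps\downarrow0$.
On a small enough neighborhood, $\Gamma$ is close to $C$,
so its eigenvalues have real parts below some $-c<0$.
The other $n$ eigenvalues of $J$ therefore have real parts below $-c/\eps$,
and the graph of $L$ is the slow subspace for small $\eps$.
It contains $F$ exactly when $\eps^{-1}g=Lf$.
\end{PROOF}

\section{Asymptotics of the ILDM \label{s-ILDM-as}}

The next theorem contains Theorem~5.1 of Ref.~\cite{KK}
and its planar case, Theorem~4.1.
(Numbers refer to the arXiv version.)

\begin{THEOREM} \label{t-ILDM}
For small $\eps>0$, the part of the ILDM near $\Mo$ over $K$ is
the graph of a function $\psi(y,\eps)$ that is smooth
on $K\times[0,\eps_0]$.
In particular, $\psi$ has an asymptotic expansion
$\psi^{(0)}+\eps\psi^{(1)}+\eps^2\psi^{(2)}+\cdots$
to all orders, uniformly on $K$.
With $p$ and $q$ as in Eqs.~(\ref{p}) and~(\ref{q}),
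\begin{equation}
  \psi^{(0)}=h_0, \qquad C\psi^{(1)}=p, \qquad
  C\psi^{(2)}=q[\psi^{(1)}]-C^{-1}(D^2h_0)(f,f).
  \label{psi012}
\end{equation}
\end{THEOREM}

\begin{PROOF}
At $\eps=0$, the function $g-\eps Lf$ vanishes on $\Mo$,
and its $z$-derivative there is $C$.
By the Implicit Function theorem, Eq.~(\ref{ildm}) has a unique solution
$z=\psi(y,\eps)$ near $h_0$. It is smooth, and $\psi(y,0)=h_0(y)$.

Evaluate $f$, $g$, their derivatives, and $\Gamma$ at
$(y,\psi(y,\eps),\eps)$.
Put $S(y,\eps)=L(y,\psi(y,\eps),\eps)$, and for $v\in\R^m$ let
$\partial_vS=\sum_jv_j\,\partial S/\partial y_j$.
Differentiate the identity $g=\eps Sf$ in the direction $v$,
and write beneath it Eq.~(\ref{ric}) applied to $v$:
\begin{align*}
  \bigl(D_yg+(D_zg)D\psi\bigr)v
    &=\eps S\bigl(D_yf+(D_zf)D\psi\bigr)v+\eps(\partial_vS)f,\\
  \bigl(D_yg+(D_zg)S\bigr)v
    &=\eps S\bigl(D_yf+(D_zf)S\bigr)v .
\end{align*}
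Subtraction leaves
\begin{equation}
  \Gamma\,(D\psi-S)\,v=\eps(\partial_vS)f .
  \label{tilt}
\end{equation}
This holds at each point for every $v$, so we may take $v=f$.
Since $g=\eps Sf$, the defect of $\psi$ is $\eps(S-D\psi)f$, and we obtain
\begin{equation}
  R[\psi]=-\eps^2\,\Gamma^{-1}(\partial_fS)f .
  \label{exact}
\end{equation}
At $\eps=0$ we have $\Gamma=C$ and $S=Dh_0$.
The right side is therefore
$-\eps^2C^{-1}(D^2h_0)(f,f)+\Oh(\eps^3)$.
Comparison with Eq.~(\ref{taylor}) gives Eq.~(\ref{psi012}).
\end{PROOF}

We now compare the ILDM with the slow manifold.

\begin{COROLLARY} \label{c-ILDM}
The expansion coefficients of the ILDM and of $\Me$ satisfy
\begin{equation}
  \psi^{(0)}=h_0, \qquad \psi^{(1)}=h^{(1)}, \qquad
  \psi^{(2)}=h^{(2)}-C^{-2}(D^2h_0)(f,f).
  \label{error}
\end{equation}
The expansions agree through order $\eps^2$ if and only if
$(D^2h_0)(f,f)=0$ on $K$.
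This condition holds if $D^2h_0=0$ on $K$.
Conversely, it implies $D^2h_0=0$ on $K$ if either

\noindent (a) it holds for every slow field $f$, with $g$ fixed, or

\noindent (b) $m=1$ and $f(y,h_0(y),0)$ does not vanish
identically on any interval.
\end{COROLLARY}

\begin{PROOF}
Subtracting Eq.~(\ref{h12}) from Eq.~(\ref{psi012})
gives Eq.~(\ref{error}), and the criterion follows.
In case~(a), fix $y_*\in K$ and $v\in\R^m$, and take $f=v-(y-y_*)$.
Then $(D^2h_0)(y_*)(v,v)=0$ for every $v$,
so this symmetric bilinear map is zero.
In case~(b), $f^2h_0''=0$ makes the continuous function $h_0''$
vanish on a dense set.
\end{PROOF}

\begin{REMARK}
Corollary~5.1 of Ref.~\cite{KK} states the criterion as $D^2h_0=0$,
with no condition on $f$.
Parts~(a) and~(b) give two senses in which this is correct.
For a single system it can fail, even when all eigenvalues of $J$
are negative; see Section~\ref{s-cone}.
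Equation~(\ref{error}) is exactly as in Ref.~\cite{KK}.
\end{REMARK}

\section{The Iterative Method of Fraser and Roussel \label{s-FR}}

The iterative method solves $R[u]=0$ with the slope $Du$
taken from the previous step.
One sets $\varphi^{(0)}=h_0$ and defines $\varphi^{(\ell)}$ by
\begin{equation}
  g(y,\varphi^{(\ell)},\eps)
  =\eps\,(D\varphi^{(\ell-1)})\,f(y,\varphi^{(\ell)},\eps),
  \qquad \ell=1,2,\ldots .
  \label{FR}
\end{equation}
At $\eps=0$ this equation is solved by $h_0$,
and its derivative in the unknown is $C$.
Each step therefore has a unique solution near $h_0$.
The solution is smooth on some $K\times[0,\eps_\ell]$
and equals $h_0$ at $\eps=0$.

\section{Asymptotics of the Iterative Method \label{s-FR-as}}

For completeness we also prove Theorem~7.1 and Corollary~7.1
of Ref.~\cite{KK}.
The induction is theirs. We carry it out with the defect,
which avoids writing out the coefficients.

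\begin{THEOREM} \label{t-FR}
For every $\ell\ge0$,
$\varphi^{(\ell)}=\sum_{i=0}^\ell\eps^ih^{(i)}+\Oh(\eps^{\ell+1})$.
In particular, the $\ell$th step does not change the terms
of order less than $\ell$.
\end{THEOREM}

\begin{PROOF}
The case $\ell=0$ is the definition of $\varphi^{(0)}$.
If the claim holds for $\ell-1$, then
$H_\ell-\varphi^{(\ell-1)}=\Oh(\eps^\ell)$.
Let $G(z)=g(y,z,\eps)-\eps(D\varphi^{(\ell-1)})f(y,z,\eps)$.
Then $G(\varphi^{(\ell)})=0$ and, by Eq.~(\ref{trunc}),
\[
  G(H_\ell)=R[H_\ell]
  +\eps\,\bigl(DH_\ell-D\varphi^{(\ell-1)}\bigr)f(y,H_\ell,\eps)
  =\Oh(\eps^{\ell+1}).
\]
Hence $A\,(H_\ell-\varphi^{(\ell)})=\Oh(\eps^{\ell+1})$,
where $A$ is the mean of $D_zG$ over the segment from
$\varphi^{(\ell)}$ to $H_\ell$.
The matrix $A$ is smooth in $(y,\eps)$ and equals $C$ at $\eps=0$,
so it has a smooth inverse for small $\eps$.
\end{PROOF}

\begin{REMARK}
Write $\varphi^{(\ell)}=H_{\ell+1}+\eps^{\ell+1}e_\ell+\Oh(\eps^{\ell+2})$.
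The same computation, with $H_{\ell+1}$ in place of $H_\ell$,
gives the leading error:
$e_0=-h^{(1)}$ and $e_\ell=C^{-1}(De_{\ell-1})f$.
\end{REMARK}

\section{Examples \label{s-ex}}

\subsection{The Michaelis--Menten--Henri Model}

Here $f=-y+(y+a-b)z$ and $g=y-(y+a)z$, with $a>b>0$.
Then $h_0=y/(y+a)$, and on $\Mo$
\[
  f=-\frac{by}{y+a}, \qquad C=-(y+a), \qquad h_0''=-\frac{2a}{(y+a)^3}.
\]
Equations~(\ref{h12}) and~(\ref{error}) and the last remark give
\[
  h^{(1)}=\frac{aby}{(y+a)^4}, \qquad
  \psi^{(2)}-h^{(2)}=\frac{2ab^2y^2}{(y+a)^7}, \qquad
  e_1=\frac{ab^2y(3y-a)}{(y+a)^7}.
\]
All three agree with the direct computation in Ref.~\cite[Section~8]{KK}.

\subsection{The Davis--Skodje Model}

In the model of Ref.~\cite{DS}, $f=-y$ and
$g=-z+y/(1+y)-\eps y/(1+y)^2$.
Equation~(\ref{ric}) is linear, $\Gamma=-1$, and
\[
  S=\frac{1}{(1+y)^2}+\frac{2\eps y}{(1-\eps)(1+y)^3}, \qquad
  \psi=\frac{y}{1+y}+\frac{2\eps^2y^2}{(1-\eps)(1+y)^3}.
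\]
Both sides of the exact identity~(\ref{exact}) are equal to
\[
  \frac{2\eps^2y^2\,\bigl(\eps(2-y)-(1+y)\bigr)}{(1-\eps)(1+y)^4}.
\]

\subsection{A Curved ILDM That Is Invariant \label{s-cone}}

Let $m=2$, $n=1$, and $w=y+(1,1)$, and take
\[
  f=-w, \qquad g=|w|-z .
\]
The eigenvalues of $J$ are $-1$, $-1$, and $-1/\eps$.
The graph of $h_0=|w|$ is part of a cone,
and $D^2h_0\neq0$ at every point of $K$.
Equation~(\ref{ric}) gives $L=Dh_0/(1-\eps)$.
Since $(Dh_0)w=h_0$, Eq.~(\ref{ildm}) gives $\psi=h_0/(1-\eps)$.
Thus $D\psi=S$ and $R[\psi]=0$.
The ILDM is invariant and matches $\Me$ to all orders,
although $\Mo$ is curved.
The slow flow runs along the straight rulings of the cone.

\section{Discussion \label{s-disc}}

The proof of Theorem~\ref{t-ILDM} needs the slow subspace only
at $\eps=0$, where it is tangent to $\Mo$.
Its first-order correction, which takes up most of the proof
in Ref.~\cite{KK}, is never computed.
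Equation~(\ref{tilt}) gives the difference between the slope $D\psi$
of the ILDM and the slope $S$ of the slow subspace,
and only this difference enters the defect.

One could instead start from the slow manifold,
as the truncation~\cite{RT} and CSP~\cite{ZKK} viewpoints suggest.
The slope of $\Me$ satisfies Eq.~(\ref{ric}) up to a second-derivative term.
That equation holds on $\Me$, however, while the one for $S$ holds on the ILDM.
To extract the error one first bounds the distance between the two manifolds,
then compares two quadratic matrix equations at different points,
and finally inserts the result into Eq.~(\ref{ildm}).
In the proof above, both equations hold at the same point and have
the same left factor $S$, so their difference is linear in $D\psi-S$.
One subtraction replaces the three steps.

Our statements concern the branch of the ILDM near $\Mo$.
The ILDM equation may have further solutions that correspond
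to no slow manifold~\cite{BGG}.

\end{document}
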